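# Untuned Hierarchies in 5-Dimensional Fermion Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small the one-loop potential of a Randall-Sundrum gauge-Higgs model can make $v/f$ without fine-tuning. One bulk fermion of rank $n$, with suitable boundary conditions, generates a large quartic term and no mass term. With gauge loops included, the global minimum lies at $v/f\propto n^{-5/2}$ for $SU(2)/U(1)$ and at $v/f\propto n^{-7/2}$ for $SO(5)/SO(4)$, and all sensitivities stay finite as $n\to\infty$. Gegenbauer potentials, by comparison, give $v/f\propto 1/n$. We also prove a lower bound on the tuning for arbitrary fermion content, which shows that both powers are optimal.

## 1 Introduction

If the Higgs boson is a Goldstone boson with decay constant $f$, its measured couplings require $v\ll f$. In most calculable models this costs a cancellation of order $v^2/f^2$ [1]. The question can be posed precisely in the Randall-Sundrum (RS) geometry, with the Higgs field as the fifth component of a gauge field, because the one-loop potential is then finite [2].

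Yoon and Peskin [3] expressed this potential as a matrix determinant, following Falkowski [4], and studied the competition between attractive and repulsive $SU(2)$ doublets. They found small $v/f$ near a line of second-order phase transitions and argued that the hierarchy needs tuning. They also found a "weakly repulsive" triplet, which supplies a quartic term without a mass term and relaxes the tuning in a model without gauge loops. In their later $SO(5)\times U(1)$ model, the hierarchy is tuned [5].

Other sources of an independent quartic term are known [6,7]. That of Csáki, Guan, Ma and Shu [7], which uses the **14** of $SO(5)$, is the closest to ours. Large representations have long been used to lower $v/f$ in flat space [8], where discrete matter content can also cancel the mass term exactly [9]. With $N$ mirror copies of the Standard Model one can obtain $v^2/f^2=1/N$ [10]. For a single electroweak sector, the strongest untuned scaling known to us is that of Durieux, McCullough and Salvioni [11]. They postulate a spurion of rank $n$, whose Gegenbauer potential gives $v/f\approx5.1/n$, and smaller values again require tuning.

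In this paper we pass the $1/n$ barrier and identify the limit that replaces it. Let $t$ be the generator in the Higgs direction. We construct untuned models with
$$v^2/f^2\propto 1/\mathrm{tr}\,t^4 ,$$
where the trace runs over the bulk fields. We then prove that no choice of fermions, bulk masses or UV mixing improves on this by more than a logarithm. The same bound proves that tuning is unavoidable as $v/f\to0$ at fixed field content, as expected in [3]. Our results concern the $v/f$ hierarchy at one loop. We do not fit the Higgs mass.

Section 2 puts the potential in a form suited to arbitrary multiplets. Section 3 introduces the multiplets of high rank, and Section 4 finds the vacuum that they produce. Section 5 gives the lower bound, and Section 6 our conclusions. The technical proofs are in the appendices.

## 2 Coleman-Weinberg potential for arbitrary multiplets

### 2.1 General formula

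We use the metric $ds^2=(z_0/z)^2(dx^mdx_m-dz^2)$ on $z_0<z<z_R$, and set $L=z_R-z_0$. Potentials are given in units of $1/(4\pi^2z_R^4)$, and
$$\langle F\rangle=z_R^4\int_0^\infty dp\,p^3F(p).$$
For a fermion with mass parameter $c$, let $\nu_\pm=c\pm\frac12$ and
$$G_{\alpha\beta}=K_{\nu_\alpha}(pz_0)I_{\nu_\beta}(pz_R)-\alpha\beta\,I_{\nu_\alpha}(pz_0)K_{\nu_\beta}(pz_R),\qquad \alpha,\beta=\pm .$$
We take the following result from [3,4]. Up to a constant, fermions contribute
$$V=-\langle\log\det\mathbf C\rangle,\qquad \mathbf C_{AB}=(U_MU_W)_{AB}\,G^{(B)}_{-A_0,-B_R}.\tag{1}$$
Here $A_0$ and $B_R$ are the UV and IR boundary conditions, $U_M$ is the UV mixing matrix, and $U_W=e^{-i\theta t}$ is the Wilson line. Gauge fields contribute $-\frac34$ times this expression, with $c=\frac12$.

Define
$$b=\frac1{p^2z_0z_RG_{++}G_{--}},\qquad T=\frac1{p^2z_0z_RG_{+-}G_{-+}}=\frac b{1+b}.$$
The attractive and repulsive coefficients of [3] are $A_A(c)=\langle b\rangle$ and $A_R(c)=\langle T\rangle$. Appendix A shows that, for every $c$,
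$$0<b\le\frac1{\sinh^2pL},\tag{2}$$
with equality at $c=0$. It follows that
$$A_A(c)\le A_A(0)=\tfrac32\zeta(3)(z_R/L)^4,\qquad A_R(0)=\tfrac34A_A(0).\tag{3}$$

Let $P_R$ project on the components with $+$ IR boundary conditions. Let $P_0$ project on those with $+$ UV boundary conditions, rotated by $U_M^\dagger$. Divide column $B$ of $\mathbf C$ by $G^{(B)}_{+,-B_R}$ and multiply on the right by $(U_MU_W)^\dagger$. The rows with $-$ UV boundary conditions become rows of the unit matrix, so
$$\det\mathbf C\propto\det\big[E^\dagger R^{1/2}U_W(1-TP_R)U_W^\dagger R^{1/2}E\big].$$
The columns of $E$ are an orthonormal basis for the range of $P_0$, and $R=G_{-+}/G_{++}$. The diagonal matrices $R$ and $T$ are constant on each multiplet, so they commute with $U_W$ and $P_R$.

Now remove the $\theta$-independent factor $\det(E^\dagger RE)$. If $\Pi$ is the orthogonal projector on the range of $R^{1/2}E$, we obtain
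$$V=-\langle\log\det X\rangle,\qquad X=1-T^{1/2}P_RU_W^\dagger\,\Pi\,U_WP_RT^{1/2}.\tag{4}$$
This is a form of the holographic determinant [12] in which all mixing angles are contained in $\Pi$.

For a single multiplet, $\Pi=P_0$. If $\sigma_k$ are the singular values of $P_0U_WP_R$, then
$$V=-\sum_k\langle\log(1-\sigma_k^2T)\rangle\ \ge\ A_R\,\Omega,\qquad \Omega=\sum_k\sigma_k^2=\|P_0U_WP_R\|_2^2.\tag{5}$$
We call $\Omega$ the overlap. Throughout, $\|\cdot\|_r$ is the Schatten norm and $\|\cdot\|$ is the operator norm.

### 2.2 Two models

*Model I* is the $SU(2)\to U(1)$ model of [3], with $t=2J_y$. *Model II* is the $SO(5)\times U(1)$ model of [5], with $t$ the generator of rotations in the 4-5 plane. We write $x=\sin^2\theta$. In Model II, $x=v^2/f^2$, and we use the same identification in Model I. In both models an element of the unbroken gauge group reverses $t$, so $V$ is even in $\theta$.

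The gauge fields and the attractive fermions give [3,5]
$$V_0=-\sum_i\langle\log(1+y_i\,b(c_i))\rangle+V_G,\qquad V_G=\tfrac34\sum_V\langle\log(1+y_V\,b(\tfrac12))\rangle .\tag{6}$$
In Model I, each attractive doublet has $y_i=x$, and there is one gauge term with $y_V=4x(1-x)$. In Model II, each color of the top quark **5** has $y_i=x/2$. Its three gauge terms have $y_V=x/2,\ x/2$ and $(1+s_\beta^2)x/2$, where $s_\beta=g'/g<1$.

The slope of $V_0$ at $x=0$ is $-a$, where $a=a_F-a_G$ and
$$\begin{aligned}
\text{I:}\quad&a_F=\textstyle\sum_iA_A(c_i),&a_G&=3A_A(\tfrac12),\\
\text{II:}\quad&a_F=\tfrac32A_A(c_t),&a_G&=\tfrac38(3+s_\beta^2)A_A(\tfrac12).
\end{aligned}\tag{7}$$
By (3), $a>0$ on an open set of parameters. This set contains four doublets with $c_i=0$, or a top multiplet with $c_t=0$, for any $z_0/z_R$.

By (2), $\langle b^2/(1+yb)^2\rangle\le\langle(y+\sinh^2pL)^{-2}\rangle=O(\log\frac2y)$. Hence, for small $x$,
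$$\partial_xV_0=-a+O(x\log\tfrac1x),\qquad \partial_x^2V_0=O(\log\tfrac1x).\tag{8}$$

We measure the tuning by [13]
$$\Delta=\max_\lambda\left|\frac{\partial\log x}{\partial\log\lambda}\right|.$$
The parameters $\lambda$ are the bulk masses, $z_0/z_R$, and a formal weight, equal to 1, that multiplies each contribution to $V$. The weights ensure that cancellations between fields count as tuning even when they are arranged by discrete choices.

## 3 Weakly repulsive multiplets of high rank

With orbifold boundary conditions, a large multiplet splits into doublets whose angles are multiples of $\theta$ [12]. Each doublet has its own mass term. We instead choose boundary conditions with
$$P_0P_R=0,\qquad P_0\,t\,P_R=0.\tag{9}$$
The Wilson line must then act twice to connect the two subspaces, and
$$\Omega=Q\,\theta^4+\cdots,\qquad Q=\tfrac14\|P_0t^2P_R\|_2^2.$$
The aim is to make $Q$ as large as $\mathrm{tr}\,t^4$ allows, while keeping $\Omega$ large at all larger angles. Boundary conditions of period four do both.

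In Model I, take integer spin $j$ and put $n=2j$. Label the states by $J_z=m$, and assign
$$(+-)\ \text{ for } m\equiv1,\qquad(-+)\ \text{ for } m\equiv3\pmod 4,\qquad(--)\ \text{ for even } m .$$
For $j=1$ this is the triplet of [3].

In Model II, take the traceless symmetric tensor of even rank $n$, with no color or $U(1)$ charge. It contains each $SO(4)$ representation $(l/2,l/2)$ with $0\le l\le n$ once. Assign
$$(+-)\ \text{ for } l\equiv0,\qquad(-+)\ \text{ for } l\equiv2\pmod 4,\qquad(--)\ \text{ for odd } l .$$
This choice preserves $SO(4)$ on both branes.

In both cases $\|t\|=n$, and (9) holds because $t$ changes $m$ or $l$ by one unit. The potential has period $\pi$, so we restrict to $0\le\theta\le\pi/2$. With $d=2j+1$, Appendix B gives
$$\begin{aligned}
\text{I:}\quad Q&=\frac{d^2-1}{16}\Big[\frac{d(d^2-4)}{15}-(-1)^j\Big]\simeq\frac{n^5}{240},\\
\text{II:}\quad Q&=\frac1{192}\sum_{l=0,2,\dots,n-2}(n-l)(n-l-1)(n+l+3)(n+l+4)(l+1)(l+3)\simeq\frac{n^7}{5040}.
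\end{aligned}\tag{10}$$
The dimensions of these multiplets grow as $n$ and $n^3$. Thus $\mathrm{tr}\,t^4\le n^4\dim=O(Q)$.

Let $V_n$ be the potential (5) of this multiplet. We need two of its properties.

The first is local. For complex $|\theta|\le1/2n$, the series for $M(\theta)=P_0U_WP_R$ begins at second order, so
$$\|M\|\le e^{1/2}-\tfrac32<\tfrac16,\qquad\|M\|_2\le|\theta|^2\|t^2\|_2 .$$
The same bounds hold for $\tilde M=P_RU_W^{-1}P_0$. Therefore $V_n=-\langle\mathrm{tr}\log(1-T\tilde MM)\rangle$ is analytic in this disk, with $|V_n|\le2A_R|\theta|^4\,\mathrm{tr}\,t^4$. Cauchy's estimate, applied to the even functions $V_n/\theta^4$ and $\Omega/\theta^4$, gives
$$V_n=A_R(c)\,Q\,x^2\,[1+O(n^2x)],\qquad\Omega=Qx^2[1+O(n^2x)]\tag{11}$$
for $\theta\le1/4n$. The constants are independent of $n$, and the expansions may be differentiated in $x$.

The second property is global, and is proved in Appendix B. For each $\epsilon>0$ there is a $\kappa>0$ such that, for large $n$,
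$$\Omega\ge\kappa n\qquad\text{for}\qquad\epsilon/n\le\theta\le\pi/2.\tag{12}$$

## 4 A hierarchy without fine-tuning

### 4.1 Large rank

**Theorem 1.** *In either model, fix any bulk masses and any $z_0/z_R$ for which $a>0$. For large $n$, the potential $V=V_0+V_n$ has a unique global minimum in $0\le\theta\le\pi/2$, at*
$$x=\frac{a}{2A_R(c)\,Q}\Big[1+O\Big(\frac{n^2}{Q}\Big)\Big]\simeq\frac a{A_R(c)}\times\begin{cases}120/n^5&\text{(I)}\\ 2520/n^7&\text{(II)}.\end{cases}\tag{13}$$
*For every parameter $\lambda$, as $n\to\infty$,*
$$\frac{\partial\log x}{\partial\lambda}\to\frac{\partial}{\partial\lambda}\log\frac a{A_R(c)}.\tag{14}$$
*In particular, $\Delta$ stays finite while $v/f\to0$.*

To prove this, we first exclude large angles. Since $V_G\ge0$ and $\log(1+yb)\le yb$, equation (5) gives
$$V(x)-V(0)\ge A_R\,\Omega-a_F\,x.\tag{15}$$
Use (11) to choose $\epsilon$ so that $\Omega\ge Qx^2/2$ for $\theta\le\epsilon/n$. In this range, (15) is positive when $x>2a_F/(A_RQ)$. For $\theta\ge\epsilon/n$, it is positive by (12) once $A_R\kappa n>a_F$.

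The slope of $V$ at the origin is negative. Every global minimum is therefore a stationary point with $0<x\le2a_F/(A_RQ)$. In this interval, (8) and (11) give
$$\partial_xV=-a+2A_RQx+O(n^2/Q).$$
All zeros of $\partial_xV$ thus lie in the window (13). Throughout that window $\partial_x^2V=2A_RQ[1+o(1)]>0$, so there is exactly one zero.

Finally, at the minimum,
$$\frac{\partial\log x}{\partial\lambda}=-\frac{\partial_\lambda\partial_xV}{x\,\partial_x^2V},$$
and the denominator tends to $a$. The small- and large-argument forms of the Bessel functions bound $|\partial_\lambda\log b|$ by a constant times $1+pz_R$. Dominated convergence then gives $\partial_\lambda\partial_xV_0\to-\partial_\lambda a$. The argument for (11) also applies to $\partial_\lambda V_n$, and gives $\partial_\lambda\partial_xV_n\to a\,\partial_\lambda\log A_R$. This proves (14).

The phase transition is at $a=0$. The hierarchy (13) is obtained at a fixed distance from it.

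### 4.2 An example with the 55 of SO(5)

The effect is already strong at $n=4$ in Model II. The overlap, computed in Appendix B, is
$$\frac\Omega{x^2}=\frac{315}{64}+\frac{405}{64}(1-x)+\frac{21}2\Big(1-\frac{9x}8\Big)^2+\frac{45}{16}\Big(1-\frac{3x}4\Big)^2.\tag{16}$$
Thus $Q=393/16$. The right side exceeds both $4.9$ and $24.5-34.2x$. Using the second bound on $[0.1,0.5]$ and the first on $[0.5,1]$, we find $\Omega>2x$ for all $x\ge0.1$.

Give the **55** the mass parameter $c=0$. By (3), $a_F\le2A_R(0)$, so (15) is positive for $x\ge0.1$. The global minimum, with top and gauge loops included, therefore satisfies
$$0<v^2/f^2<0.1$$
for every $z_0/z_R$ and every $c_t$ with $a>0$.

For an estimate of its position, take $z_0/z_R=0.01$, $c_t=0$ and $s_\beta^2=0.29$. The values in [3] are $A_A(0)=1.88$, $A_R(0)=1.41$ and $A_A(\frac12)\approx0.82$. Then $a\approx1.8$, and the leading term of (13) gives $v^2/f^2\approx0.026$. To the same order, the sensitivities to the top, gauge and **55** weights are $1.6$, $0.6$ and $1$. A Gegenbauer potential needs $n\approx30$ to place its minimum at this value.

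## 5 A lower bound on the fine-tuning

We now keep the gauge sector of either model and allow any fermions. Their representations and bulk masses are arbitrary, as are their boundary conditions and UV mixing, provided that these respect the gauge symmetry on each brane. Define
$$\tau=\mathrm{tr}_{\rm fermions}\,t^4+\tfrac34\,\mathrm{tr}_{\rm adjoint}\,t^4 .$$
Appendix C proves that, for $0<\theta\le1$,
$$\Big|V''(\theta)-\frac{V'(\theta)}\theta\Big|\le68\,(z_R/L)^4\;\tau\,\theta^2\Big(4+\log\frac1\theta\Big).\tag{17}$$
The constant does not depend on any mass or mixing angle. At a stationary point, (17) limits the curvature of the potential, and so it limits how firmly the vacuum can resist the force from the gauge fields.

**Theorem 2.** *At any local minimum with $0<\theta\le\frac12$,*
$$\Delta\ \ge\ \frac{A_R(\frac12)\,(L/z_R)^4}{20\,\tau\,\theta^2\,(4+\log\frac1\theta)}.\tag{18}$$

To see this, vary the weight $w$ of $V_G$. The condition $V'=0$ gives
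$$\Big|\frac{\partial\log x}{\partial\log w}\Big|=\frac{4\cos^2\theta\;\partial_xV_G}{V''(\theta)}.$$
For $0\le y\le1$ we have $b/(1+yb)\ge T$. From (6), $\partial_xV_G$ is then at least $3\cos2\theta\,A_R(\frac12)$ in Model I and at least $\frac98A_R(\frac12)$ in Model II. For $\theta\le\frac12$, the numerator exceeds $3.46\,A_R(\frac12)$ in both cases. Dividing by (17) proves (18).

We have not optimized the constant in (18). The scaling has three consequences.

First, at fixed field content and fixed $z_0/z_R$, the tuning must grow at least as fast as $(f/v)^2/\log(f/v)$. No arrangement of masses and mixings avoids this.

Second, bounded $\Delta$ requires $\theta^2\log(1/\theta)\gtrsim1/\tau$. For the representations of Section 3, $\tau$ is $O(n^5)$ or $O(n^7)$, whatever the boundary conditions. The powers in Theorem 1 are therefore optimal, and its values of $v/f$ are within a factor $O(\sqrt{\log n})$ of the smallest possible.

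Third, in Model I no other fermion content gives a better power at the same Dynkin index $\mathcal I=\mathrm{tr}\,t^2$. A spin-$j$ multiplet has $\mathcal I\ge(2j)^3/3$ and $\mathrm{tr}\,t^4\le(2j)^2\mathcal I\le3^{2/3}\mathcal I^{5/3}$. The last bound persists for sums of multiplets. Theorem 1 reaches $x\propto\mathcal I^{-5/3}$, whereas many copies of the triplet of [3] give only $x\propto\mathcal I^{-1}$.

## 6 Conclusions

We have shown that an RS model can have an arbitrarily small $v/f$, far from any phase transition and with bounded tuning. One multiplet of rank $n$ gives $v/f\propto n^{-7/2}$ in the minimal custodial model. Up to a logarithm, the smallest untuned value of $v^2/f^2$ scales as $1/\mathrm{tr}\,t^4$.

These results have definite limits. They hold at one loop, which is the weak-coupling limit at fixed $n$. Power counting suggests a two-loop mass term of order $g_*^2Q/16\pi^2$, with $g_*^2=g_5^2/z_0$, so we expect (13) to apply when $g_*/4\pi\ll v/f$. We do not claim the all-orders stability of the Gegenbauer potential. Theorem 2 assumes one electroweak sector and does not cover mirror models.

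The models are also not yet realistic. As in the triplet of [3], the $(--)$ components have zero modes that must be given masses. An untuned vacuum has $m_h^2\simeq a/(\pi^2z_R^4f^2)$, which gives $m_h\approx0.3$ TeV in the example of Section 4.2. Obtaining the observed Higgs mass remains a separate problem.

## Appendix A: A bound on the Green's functions

The Bessel recursion relations show that $\chi_\pm=\sqrt z\,G_{\pm\beta}(z,z_R)$ obeys
$$-\frac{d\chi}{dz}=\Big(p\,\sigma^1+\frac cz\,\sigma^3\Big)\chi .$$
The transfer matrix from $z_R$ to $z_0$ is
$$\mathcal M=p\sqrt{z_0z_R}\begin{pmatrix}G_{+-}&G_{++}\\G_{--}&G_{-+}\end{pmatrix}.$$
It has unit determinant, which gives $T=b/(1+b)$. Expanding the path-ordered exponential in $p$,
$$\mathcal M_{12}=\sum_{k\ \rm odd}p^k\int_{z_0<z_1<\dots<z_k<z_R}e^{\Phi},\qquad \mathcal M_{21}=\sum_{k\ \rm odd}p^k\int_{z_0<z_1<\dots<z_k<z_R}e^{-\Phi}.$$
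Here $\Phi=\int\pm c\,dz/z$, with the sign changing at each $z_i$. The Cauchy-Schwarz inequality gives
$$\frac1b=\mathcal M_{12}\mathcal M_{21}\ge\Big(\sum_{k\ \rm odd}\frac{(pL)^k}{k!}\Big)^2=\sinh^2pL,$$
with equality at $c=0$. This is (2). Equation (3) follows from $\int_0^\infty du\,u^3/\sinh^2u=\frac32\zeta(3)$ and $\int_0^\infty du\,u^3/\cosh^2u=\frac98\zeta(3)$.

## Appendix B: Properties of the overlap

### B.1 Model I

Let $Z=e^{i\pi J_z/2}$. The two projectors are
$$P_{0,R}=\tfrac14\big[1-Z^2\mp i(Z-Z^{-1})\big].$$
Insert them in $\Omega=\mathrm{tr}(P_0U_WP_RU_W^\dagger)$. Terms containing one factor of $Z-Z^{-1}$ vanish, because a rotation by $\pi$ about the $y$ axis commutes with $U_W$ and inverts $Z$.

The remaining terms are characters. A rotation whose doublet matrix has half-trace $\cos\gamma$ has character $\chi(\cos\gamma)=\sin d\gamma/\sin\gamma$, an even polynomial in $\cos\gamma$. With $Z'=U_WZU_W^\dagger$, the half-traces of $Z^2Z'^2$, $ZZ'$ and $ZZ'^{-1}$ are $2x-1$, $x$ and $1-x$. Hence
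$$16\,\Omega=d-2(-1)^j+\chi(1-2x)+2\chi(x)-2\chi(1-x).\tag{19}$$
The coefficient of $x^2$ is $\chi''(1)+\chi''(0)$, where
$$\chi''(1)=\frac{d(d^2-1)(d^2-4)}{15},\qquad\chi''(0)=-(-1)^j(d^2-1).$$
This gives the first line of (10).

To prove (12), put $u=d\,\theta$. On $\epsilon\le u\le100$, the ratio $16\,\Omega/d$ converges uniformly to
$$h(u)=1+\frac{\sin2u}{2u}-2\,\frac{\sin\sqrt2u}{\sqrt2u}.$$
For $u\ge2$, $h\ge1-\frac14-\frac1{\sqrt2}>0$. For $0<u\le2$, the Taylor series $h=u^4/15-u^6/105+\cdots$ alternates with decreasing terms, so again $h>0$.

For $u\ge100$, we use two bounds. The character is negative only for $\pi/d<\gamma<\pi-\pi/d$, so $\chi\ge-1/\sin(\pi/d)$ everywhere. Also $\chi(1-x)\le1/\sqrt x\le\pi/2\theta$. Then (19) gives
$$\frac{16\,\Omega}d\ge1-\frac3\pi-\frac\pi{100}-o(1),$$
which exceeds $0.01$ for large $d$. This proves (12).

### B.2 Model II

The generator $t$ commutes with the $SO(3)$ acting on the first three coordinates. For each $SO(3)$ spin $S$ there are $2S+1$ identical blocks, with basis $l=S,\dots,n$. In each block $t$ has only the entries $l\leftrightarrow l+1$. Their squares are given by the Gelfand-Tsetlin formula [14],
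$$\alpha_l^2=\frac{(n-l)(n+l+3)(l-S+1)(l+S+2)}{4(l+1)(l+2)}.\tag{20}$$
The block contributes $Q_S=\frac14\sum_{l\ \rm even}\alpha_l^2\alpha_{l+1}^2$ to $Q$. The second line of (10) then follows from
$$\sum_{S=0}^l(2S+1)(l-S+1)(l-S+2)(l+S+2)(l+S+3)=\tfrac13(l+1)^2(l+2)^2(l+3)^2 .$$
This sum telescopes, since its summand is $g(S)-g(S+1)$ with $g(S)=\frac13\prod_{i=1}^3[(l+i)^2-S^2]$.

To prove (12), put $k=n-S$. A polynomial of degree $n$ with $SO(3)$ spin $S$ has degree at most $k$ in the last two coordinates, so $\|t\|\le k$ in this block. From (20), $\alpha_l^2\ge(n-l)(l-S+1)/4$. Hence $Q_S\ge\kappa_0k^5$ for $k\ge2$, with an absolute constant $\kappa_0>0$.

Taylor's theorem bounds the overlap $\Omega_S$ of the block from below:
$$\sqrt{\Omega_S}\ge\theta^2\sqrt{Q_S}-\tfrac16\sqrt{k+1}\,(k\theta)^3.$$
There is therefore an absolute constant $0<\delta<1$ such that $\Omega_S\ge\frac14\kappa_0k^5\theta^4$ whenever $k\ge2$ and $k\theta\le\delta$.

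For $\epsilon/n\le\theta\le\delta/2$, choose $k=\min(\lfloor\delta/\theta\rfloor,n/2)$. Then $k\theta\ge\frac12\min(\delta,\epsilon)$, so $\Omega_S$ is bounded below by a positive constant. This block occurs at least $n$ times.

For $\theta\ge\delta/2$, use the block $k=2$, which occurs $2n-3$ times. Its squared entries are $2\pm1/n$, so $t$ has eigenvalues $0,\pm2$, and exactly
$$\Omega_{n-2}=\Big(1-\frac1{4n^2}\Big)x^2 .$$
The two cases together prove (12).

For $n=4$, only the blocks $S=2,1,0$ contribute. On the states of even $l$, $U_W$ can be replaced by $\cos\theta t$, which is a polynomial in $t^2$ fixed by the eigenvalues of $t^2$ on those states. The results are as follows, and their sum with multiplicities $2S+1$ is (16).

| $S$ | $\alpha_l^2$ | eigenvalues of $t^2$ | $\Omega_S/x^2$ |
|---|---|---|---|
| 2 | $\frac94,\frac74$ | $0,4$ | $\frac{63}{64}$ |
| 1 | $4,\frac{15}4,\frac94$ | $1,9$ | $\frac{135}{64}(1-x)$ |
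| 0 | $7,6,\frac92,\frac52$ | $0,4,16$ | $\frac{21}2(1-\frac{9x}8)^2+\frac{45}{16}(1-\frac{3x}4)^2$ |

## Appendix C: Proof of the curvature bound

Fix $p$, and let $\rho=1/\sinh pL$ and $\phi(\theta)=\log\det X$, with $X$ given by (4). Write
$$X=1-TP_R+Y^\dagger Y,\qquad Y=(1-\Pi)U_WP_RT^{1/2}.$$
Since $X\ge Y^\dagger Y$, we have $\|YX^{-1/2}\|\le1$. Since $X\ge1-T$, equation (2) gives $\|T^{1/2}X^{-1/2}\|\le\rho$.

Each $\theta$ derivative of $Y$ inserts one factor of $-it$. The matrices $Z_k=Y^{(k)}X^{-1/2}$ therefore obey
$$\|Z_0\|\le1,\qquad\|Z_k\|_{r/k}\le\rho\,\|t\|_r^k\quad(1\le k\le r).$$
For $1\le m\le r$, define $K_m=X^{-1/2}X^{(m)}X^{-1/2}=\sum_k\binom mkZ_k^\dagger Z_{m-k}$. Hölder's inequality gives
$$\|K_m\|_{r/m}\le\big[2\rho+(2^m-2)\rho^2\big]\,\|t\|_r^m .$$
The derivatives of $\phi$ are
$$\phi''=\mathrm{tr}(K_2-K_1^2),\qquad\phi''''=\mathrm{tr}(K_4-4K_1K_3-3K_2^2+12K_1^2K_2-6K_1^4).$$
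Applying Hölder's inequality with $r=2$ and $r=4$, we find for all real $\theta$
$$|\phi''|\le(2\rho+6\rho^2)\,\mathrm{tr}\,t^2,\qquad|\phi''''|\le(2\rho+42\rho^2+168\rho^3+204\rho^4)\,\mathrm{tr}\,t^4.\tag{21}$$

Because $\phi$ is even, $\phi''-\phi'/\theta=\theta^{-1}\int_0^\theta s\,\phi'''(s)\,ds$ with $\phi'''(0)=0$. Its magnitude is at most $\frac13\theta^2\sup|\phi''''|$, and also at most $2\sup|\phi''|$. Set $u=pL$, so that $\langle\cdot\rangle=(z_R/L)^4\int du\,u^3(\cdot)$. We use the second bound for $u<\theta$ and the first for $u>\theta$.

For $u<\theta$, the inequality $\rho\le1/u$ bounds the integral by $\frac{22}3\theta^2\,\mathrm{tr}\,t^2$. The eigenvalues of $t$ are multiples of $\frac12$, so $\mathrm{tr}\,t^2\le4\,\mathrm{tr}\,t^4$. This region contributes at most $30\,\theta^2\,\mathrm{tr}\,t^4$.

For $u>\theta$, we use
$$\int_0^\infty u^3\rho\,du=\frac{\pi^4}8,\qquad\int_0^\infty u^3\rho^2du=\tfrac32\zeta(3),$$
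$$\int_0^\infty u^3\rho^3du\le\int_0^\infty u^2\rho^2du=\frac{\pi^2}6,\qquad\int_\theta^\infty u^3\rho^4du\le\log\frac1\theta+\frac{\pi^2}6 .$$
By (21), this region contributes at most $(239+68\log\frac1\theta)\,\theta^2\,\mathrm{tr}\,t^4$.

The sum of the two regions is less than $68(4+\log\frac1\theta)\,\theta^2\,\mathrm{tr}\,t^4$. The gauge fields obey the same bound with a factor $\frac34$. Adding the fermion and gauge contributions gives (17).
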